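# Dressing the boundary on a finite-gap background: existence and non-existence of solitons of the nonlinear Schrödinger equation on the half-line

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the finite-gap backgrounds on which the boundary of the focusing nonlinear Schrödinger (NLS) equation can be dressed. Impose $q_x=\alpha q$ at $x=0$, and prescribe at $x=+\infty$ a finite-gap solution of any genus and phase, with spectral polynomial $R$ of degree $2n$. If $R$ is even and $(-1)^nR(i\kappa)\ge0$ for $0<\kappa<|\alpha|/2$, we construct an exact multi-soliton solution with this background. Otherwise no Darboux transform of the background satisfies the boundary condition, and every classical solution moves away from the isospectral set at least linearly in time. We also classify all Darboux transforms of finite-gap solutions that satisfy the boundary condition, with eigenvalues of any multiplicity. In particular, a constant background carries half-line solitons only under the Neumann condition, while a cnoidal wave carries them under every Robin condition.

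## 1 Introduction

Integrable boundary conditions (BCs) allow an integrable PDE to keep infinitely many conservation laws in the presence of a boundary. In Sklyanin's theory [1] they are encoded in a matrix that intertwines the $t$-part of the Lax pair at $\lambda$ and at $-\lambda$. A half-line has a second end, however, and it is not clear which waves prescribed at infinity are compatible with a given boundary.

We answer this question for the focusing NLS equation
$$iq_t+q_{xx}+2|q|^2q=0,\qquad x\ge0,\tag{1.1}$$
under the Robin BCs
$$q_x|_{x=0}=\alpha\,q|_{x=0},\qquad \alpha\in\mathbb R\cup\{\infty\}.\tag{1.2}$$
Here $\alpha=\infty$ stands for the Dirichlet condition $q|_{x=0}=0$.

Decaying solutions have been studied by Bäcklund transformations and mirror images [2–5] and by the unified transform [6, 7]. Zhang [8] introduced a direct method, called dressing the boundary, in which Darboux transformations (DTs) are paired so as to preserve (1.2). He applied it to the zero seed for all $\alpha$, and to the constant background for $\alpha=0$. The method has since been extended to the vector equation [9], to time-dependent BCs [10, 11] and to the NLS hierarchy [12]. Gruner [10] states the paired dressing for a general seed satisfying (1.2), with distinct eigenvalues off both axes. Double poles on the zero background appear in [11]. These results give sufficient conditions, starting from a seed that already satisfies the BCs.

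Finite-gap solutions satisfying (1.2) were constructed by Bikbaev and Its [13], and the Dirichlet and Neumann cases were treated by Xia and Zhou [14]. Symmetric polynomial Lax matrices, which we also use, occur in the work of Kilian and Smith on the sinh-Gordon equation [15]. A Riemann–Hilbert analysis of (1.1), (1.2) with plane-wave data is given in [16]. To our knowledge, no earlier work decides which backgrounds carry half-line solitons.

Call a spectral polynomial $R$ of degree $2n$ **$\alpha$-admissible** if
$$R(-\lambda)=R(\lambda),\qquad (-1)^nR(i\kappa)\ge0\quad\text{for }0<\kappa<|\alpha|/2.\tag{1.3}$$
We prove three results.

1. Every phase of an admissible background is attained at infinity by an exact half-line soliton solution (Theorem 3.3(a)).
2. On a non-admissible background, every solution departs from the isospectral set at least linearly in time (Theorem 3.3(b)). This covers all classical solutions, not only those obtained by dressing.
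3. Every Darboux transform of a finite-gap solution that satisfies (1.2) comes from an explicit family of dressing matrices (Propositions 4.1 and 4.3). The family includes multiple and imaginary eigenvalues.

Thus the restriction to Neumann BCs on the constant background in [8] cannot be removed, whereas elliptic and higher-genus backgrounds do carry Robin solitons.

Sections 2 and 3 set up the DTs and the backgrounds, and state the main theorem. Section 4 treats the dressing of the boundary. Sections 5 and 6 prove the two halves of the theorem, and Section 7 gives examples. The facts needed from finite-gap theory are proved in the Appendix.

## 2 Integrable BCs and DTs

### 2.1 The boundary constraint

Write $f^*(\lambda)=\overline{f(\bar\lambda)}$ and
$$\langle a,b\rangle=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}.$$
Let $\mathcal H$ be the ring of such matrices with entries polynomial in $\lambda$. Its constant elements are the quaternions, so a nonzero constant is invertible. Every matrix $X=\langle a,b\rangle$ satisfies
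$$X(\bar\lambda)=\sigma_2\overline{X(\lambda)}\sigma_2,\qquad X(\bar\lambda)^\dagger=\operatorname{adj}X(\lambda).\tag{2.1}$$

Solutions are classical: $q,q_x,q_{xx},q_t$ are continuous. Equation (1.1) is the compatibility condition of the Lax system
$$\psi_x=U\psi,\quad\psi_t=V\psi,\qquad U=\langle-i\lambda,q\rangle,\quad V=\langle-2i\lambda^2+i|q|^2,\;2\lambda q+iq_x\rangle.$$
Put $k(\lambda)=\alpha-2i\lambda$, with $k=1$ if $\alpha=\infty$, and
$$K(\lambda)=K_\alpha(\lambda)=\operatorname{diag}(k(\lambda),k(-\lambda))\in\mathcal H.$$
Comparing off-diagonal entries shows that (1.2) is equivalent to Sklyanin's constraint
$$V(\lambda)K(\lambda)=K(\lambda)V(-\lambda)\qquad\text{at }x=0.\tag{2.2}$$
Let $\Phi(t,\lambda)$ solve $\Phi_t=V|_{x=0}\Phi$ with $\Phi(0,\lambda)=I$. It is entire in $\lambda$, and (2.2) is equivalent to
$$\Phi(t,\lambda)K(\lambda)=K(\lambda)\Phi(t,-\lambda).\tag{2.3}$$

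### 2.2 DTs of arbitrary degree

A solution $\tilde q$ is a *Darboux transform* of $q$ if there is a monic $D(x,t,\cdot)=\lambda^N+\Sigma_1\lambda^{N-1}+\dots\in\mathcal H$ with
$$D_x=\tilde UD-DU,\qquad D_t=\tilde VD-DV.\tag{2.4}$$
Then $\tilde q=q+2i\Sigma_1^{(1,2)}$. The determinant of $D$ is independent of $x$ and $t$, so $\operatorname{adj}D$ transforms $\tilde q$ back to $q$.

For non-real $\nu$ and $v\in\mathbb C^2\setminus\{0\}$, the one-fold dressing matrix with kernel $v$ at $\nu$ is
$$E_{\nu,v}(\lambda)=\lambda-\bar\nu+(\bar\nu-\nu)\frac{vv^\dagger}{|v|^2}.$$
It satisfies (2.4) when $v$ is a solution of the Lax system at $\nu$ [17].

**Lemma 2.1.** *(a) If $D\in\mathcal H$ is monic and $D(\nu)v=0$, then $D=D'E_{\nu,v}$ with $D'\in\mathcal H$ monic.*

*(b) For every solution $q$ and every monic $D^0\in\mathcal H$, there is a unique DT of $q$ with $D(0,0,\cdot)=D^0$.*

*Proof.* (a) The remainder on division by $E_{\nu,v}$ is a quaternion that annihilates $v$, so it is zero.

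(b) At a real root of its determinant, $D^0$ vanishes, and a scalar factor splits off. Together with (a), this writes $D^0$ as a product of linear factors. Iterating the one-fold DT gives existence. After $\tilde q$ and $\tilde q_x$ are eliminated, (2.4) is a system of ODEs for the coefficients of $D$, which gives uniqueness. ∎

In particular, if $\nu_1,\bar\nu_1,\dots,\nu_N,\bar\nu_N$ are distinct, there is a unique monic $D$ of degree $N$ with prescribed kernel lines at the $\nu_j$. It depends smoothly on these lines.

## 3 Finite-gap backgrounds

### 3.1 Isospectral sets

Let $R$ be a monic real polynomial of degree $2n\ge0$ with simple, non-real roots. Its isospectral set is
$$\mathcal T_R=\{L=\langle-iA,B\rangle:\ A\text{ real and monic},\ \deg A=n>\deg B,\ \det L=R\}.$$
It is compact, because $A^2+|B|^2=R$ on the real axis.

Expand $Y=L/\sqrt R$ at infinity, with $\sqrt R\sim\lambda^n$, and let $M_j$ be the polynomial part of $\lambda^jY$. The equations
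$$\partial_jL=[M_j,L],\qquad 0\le j<d=\max(n,3),$$
define commuting flows on $\mathcal T_R$, and $\partial_iM_j-\partial_jM_i=[M_i,M_j]$ [18]. We write $s\cdot L$ for the resulting action of $s\in\mathbb R^d$.

Write
$$Y_{12}=\frac q\lambda+\frac{iq'}{2\lambda^2}+\cdots.\tag{3.1}$$
Then $\partial_1q=q'$, and $Y^2=-I$ gives $M_1=U$ and $2M_2=V$ with $q_x=q'$. Evaluating $q$ at $(xe_1+2te_2)\cdot L$ therefore gives a bounded solution $q_L(x,t)$. It is the *finite-gap solution* with spectral polynomial $R$ and phase $L$. The cases $n=0,1,2$ are the zero solution, the plane waves and the elliptic waves.

Conversely, suppose $L(x,t)\in\mathcal T_R$ solves $L_x=[U,L]$ and $L_t=[V,L]$ for some solution $q$. The leading orders in $\lambda$ then give (3.1), so $q=q_{L(0,0)}$.

### 3.2 Phase shifts and Bloch solutions

Let $n\ge1$ and $\Gamma=\{P=(\lambda,y):y^2=-R(\lambda)\}$. Since the roots of $R$ are simple, $L(\lambda)$ never vanishes. Hence $\ell(P,L)=\ker(L(\lambda)-y)$ is always a line. Put
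$$\iota P=(\lambda,-y),\qquad\bar P=(\bar\lambda,\bar y),\qquad P_\pm(\lambda)=(\lambda,\mp i\sqrt{R(\lambda)})\ \text{ for large }\lambda.$$
For even $R$, also put $\tau P=(-\lambda,(-1)^ny)$, so that $\tau P_+(\lambda)=P_+(-\lambda)$.

For $P=(\nu,y)$ with $\nu$ non-real, define $T_PL=ELE^{-1}$, where $E=E_{\nu,v}$ and $v$ spans $\ell(P,L)$. In an orthonormal basis beginning with $v/|v|$, the matrix $L(\nu)$ is upper triangular, $L(\bar\nu)$ is lower triangular, and $E=\operatorname{diag}(\lambda-\nu,\lambda-\bar\nu)$. So $T_PL$ is a polynomial and lies in $\mathcal T_R$.

The corresponding Darboux transform of $q_L$ is $q_{T_PL}$. Dressing with several eigenlines as kernels gives the composition of the corresponding maps $T_P$.

The next two lemmas are forms of classical facts [19, 20]. We prove them in the Appendix, with the uniformity that we need.

**Lemma 3.1** (Phase shifts).

*(a) The flows act transitively on $\mathcal T_R$. The group $G$ of maps $L\mapsto s\cdot L$, written additively, is a torus. Any two solutions $q_L,q_{L'}$ with $L,L'\in\mathcal T_R$ are Darboux transforms of each other.*

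*(b) $T_P$ is an element $s(P)$ of $G$, and $s(\iota P)=-s(P)$.*

*(c) Let $O$ be a nonempty open set of non-real $\lambda$ on which $P_+$ is defined. There is an $N$ such that every element of $G$ equals $\sum_{j=1}^Ns(P_+(\lambda_j))$ for some distinct $\lambda_j\in O$.*

A *Bloch solution at $P$* is a solution of the Lax system of $q_L$ whose value at the origin is a unit vector of $\ell(P,L)$.

**Lemma 3.2** (Bloch exponents). *There are real harmonic functions $\gamma,\omega$ on $\Gamma$ with the following properties.*

*(a) Uniformly in $x$, $t$ and $L$, a Bloch solution at $P$ satisfies*
$$C_P^{-1}\le|\psi(x,t)|\,e^{-\gamma(P)x-\omega(P)t}\le C_P.$$

*(b) Both functions are odd under $\iota$ and invariant under $P\mapsto\bar P$. For even $R$, $\gamma(\tau P)=-\gamma(P)$ and $\omega(\tau P)=\omega(P)$.*

*(c) For large $\lambda$, $\gamma(P_+(\lambda))=\operatorname{Im}\lambda+O(1/\lambda)$ and $\omega(P_+(\lambda))=\operatorname{Im}\Omega(\lambda)$. Here*
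$$\Omega(\lambda)=2\lambda^2-J\lambda^{-1}+\sum_{j\ge2}\omega_j\lambda^{-j}$$
*is a convergent series with real coefficients.*

*(d) With the same $J$ and a constant $m_R$, uniformly in $L$,*
$$\int_0^X|q_L|^2dx=m_RX+O(1),\qquad\int_0^t\operatorname{Im}(\bar q_L\,\partial_xq_L)\,dt'=Jt+O(1).$$

### 3.3 The main theorem

Let $q$ be a solution for $x\ge0$ and $t$ in an interval containing $0$. We say that $q$ *has the background* $q_\infty=q_L$ if:

- $q-q_\infty$ and $\partial_x(q-q_\infty)$ tend to $0$ as $x\to\infty$, locally uniformly in $t$;
- $q(\cdot,0)-q_\infty(\cdot,0)\in L^1(0,\infty)$.

A soliton shifts the phase of the wave on which it travels. We therefore measure the distance to the whole isospectral set, and charge one unit for each change of phase. The *defect* of $q$ is
$$\delta(t)=\inf\Big\{l+\sum_{j=1}^l\int_{I_j}\big(|q(x,t)-q_{L_j}(x,0)|+|q(x,t)-q_{L_j}(x,0)|^2\big)dx\Big\}.$$
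The infimum is over all partitions of $[0,\infty)$ into finitely many intervals $I_1,\dots,I_l$, and over all $L_j\in\mathcal T_R$.

**Theorem 3.3.** *Let $q_\infty$ be any finite-gap solution with spectral polynomial $R$, and let $\alpha\in\mathbb R\cup\{\infty\}$.*

*(a) If $R$ is $\alpha$-admissible, some Darboux transform $q$ of $q_\infty$ satisfies (1.2) and has the background $q_\infty$. It converges to $q_\infty$ exponentially as $x\to\infty$, and $\sup_{t\in\mathbb R}\delta(t)<\infty$.*

*(b) If $R$ is not $\alpha$-admissible, no Darboux transform of $q_\infty$ satisfies (1.2). Moreover, every solution of (1.1), (1.2) with the background $q_\infty$ satisfies*
$$\delta(t)\ge c|t|-C\tag{3.2}$$
*on its whole time interval. The constants $c>0$ and $C$ depend only on $\alpha$, $q_\infty$ and $q(\cdot,0)$.*

## 4 Dressing integrable BCs

### 4.1 Dressing the boundary in any degree

Call a monic $D\in\mathcal H$ of degree $N$ *$\alpha$-symmetric* if
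$$D(\lambda)K_\alpha(\lambda)=(-1)^NK_{\alpha'}(\lambda)D(-\lambda),\qquad\alpha'=(-1)^N\alpha.\tag{4.1}$$
For $\alpha=\infty$ we require $N$ to be even.

The product of an $\alpha'$-symmetric matrix and an $\alpha$-symmetric one, in that order, is $\alpha$-symmetric. Since $\operatorname{adj}K(\lambda)=K(-\lambda)$, the adjugate of an $\alpha$-symmetric matrix is $\alpha'$-symmetric.

**Proposition 4.1** (Dressing the boundary). *The $\alpha$-symmetric matrices of degree $N$ form a real affine space of dimension $2N$. They are*
$$\begin{aligned}N=2m:&\quad D^0=\langle A(\lambda^2),\;k(\lambda)B(\lambda^2)\rangle,&&\deg B\le m-1,\\N=2m+1:&\quad D^0=\langle(\lambda-\tfrac{i\alpha}2)A(\lambda^2),\;B(\lambda^2)\rangle,&&\deg B\le m,\end{aligned}\tag{4.2}$$
*where $A,B$ are complex polynomials and $A$ is monic of degree $m$. If $q$ is any solution satisfying (1.2), the DT with initial value $D^0$ gives a solution satisfying (1.2) with parameter $\alpha'$.*

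*Proof.* Write $D^0=\langle a,b\rangle$. For even $N$, (4.1) says that $a$ and $b/k$ are even. For odd $N$, it says that $ak$ and $b$ are even. This gives (4.2).

Let $\Phi$ and $\tilde\Phi$ belong to $q$ and to its transform. At $x=0$ we have $D(t,\lambda)=\tilde\Phi D^0\Phi^{-1}$. By (2.3) and (4.1),
$$(-1)^ND(t,\lambda)K_\alpha(\lambda)D(t,-\lambda)^{-1}=\tilde\Phi(t,\lambda)K_{\alpha'}(\lambda)\tilde\Phi(t,-\lambda)^{-1}.$$
The left side is rational and equals $-2i\lambda\sigma_3+O(1)$ at infinity. The right side is entire and equals $\alpha'I$ at $\lambda=0$. So both sides equal $K_{\alpha'}$, which is (2.3) for the new solution. For $\alpha=\infty$, the left side tends to $I$ at infinity and the same argument applies. ∎

**Lemma 4.2.** *(a) If $\nu^2\notin\mathbb R$, the monic quadratic $D_{\nu,v}$ with kernels $v$ at $\nu$ and $K(-\nu)v$ at $-\nu$ is $\alpha$-symmetric.*

*(b) If $\kappa>0$, $v\neq0$ and $v^\dagger K(-i\kappa)v=0$, then $\alpha$ is finite and $E_{i\kappa,v}$ is $\alpha$-symmetric.*

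*Proof.* (a) Consider the real-linear map $(a,b)\mapsto\langle a,kb\rangle(\nu)\,v$ on $\mathbb C^2$. It is injective, since the determinant $|a|^2+k(\nu)k(-\nu)|b|^2$ vanishes only for $a=b=0$. So some $D=\langle\lambda^2+a,kb\rangle$ has $D(\nu)v=0$. By (4.1) at $-\nu$, also $D(-\nu)K(-\nu)v=0$. Hence $D=D_{\nu,v}$.

(b) The case $K=I$ is impossible. The hypothesis reads $\alpha|v|^2+2\kappa(|v_2|^2-|v_1|^2)=0$. So the $(1,1)$ entry of $E_{i\kappa,v}$ is $\lambda-i\alpha/2$, as in (4.2). ∎

**Remark 4.1.** Case (a) is the paired dressing of [8, Proposition 4.1]. Case (b) adds a boundary-bound soliton to an arbitrary seed. It reverses the sign of $\alpha$, which accounts for the exponent $(-1)^N$ in [8, Proposition 5.1]. Proposition 4.1 places no restriction on the position or multiplicity of the roots of $\det D^0$.

### 4.2 Completeness of the method

Call $L\in\mathcal T_R$ *$\alpha$-symmetric* if
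$$L(\lambda)K_\alpha(\lambda)=(-1)^nK_\alpha(\lambda)L(-\lambda).\tag{4.3}$$
Then $q_L$ satisfies (1.2). To see this, consider the affine space of all $L=\langle-iA,B\rangle$ that obey (4.3), with $A$ real and monic and $\deg A=n>\deg B$. On this space $\det L$ is even, and $Y=L/\sqrt{\det L}$ satisfies $Y(\lambda)K(\lambda)=K(\lambda)Y(-\lambda)$.

Inserting (3.1) gives $q'=\alpha q$, or $q=0$ if $\alpha=\infty$. Hence $M_2$ obeys (2.2), and the vector field $[M_2,L]$ is tangent to the space. So (4.3), and with it (1.2), holds at $x=0$ for all $t$.

**Proposition 4.3** (Completeness). *Let $q$ be a Darboux transform of $q_L$, with $L\in\mathcal T_R$, and suppose that $q$ satisfies (1.2). Then $R$ is $\alpha$-admissible. Moreover, there are $\beta\in\{\alpha,-\alpha\}$ and a $\beta$-symmetric $L'\in\mathcal T_R$ such that $q$ is obtained from $q_{L'}$ by a $\beta$-symmetric dressing.*

No BC is assumed for the original seed $q_L$.

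*Proof.* Let $D$ be the dressing matrix and put $Z=DL(x,t)D^{-1}$. This matrix is traceless, rational in $\lambda$, and of the form $\langle a,b\rangle$. It solves $Z_x=[U,Z]$ and $Z_t=[V,Z]$ for the Lax pair of $q$. Also $\det Z=R$ and $Z=-i\sigma_3\lambda^n+O(\lambda^{n-1})$.

*Step 1: symmetry.* At $x=0$ put $\hat Z(\lambda)=K(\lambda)Z(-\lambda)K(\lambda)^{-1}$. By (2.2), $\hat Z$ solves the same $t$-equation as $Z$. So does $X=[Z,\hat Z]$.

Suppose $X\not\equiv0$, and let $X_m$ be its leading Laurent coefficient at infinity. The order $\lambda^{m+2}$ of the $t$-equation gives $[\sigma_3,X_m]=0$. The identities $\operatorname{tr}X=\operatorname{tr}XZ=0$ give $\operatorname{tr}X_m=\operatorname{tr}X_m\sigma_3=0$. Hence $X_m=0$, a contradiction.

Thus $\hat Z=fZ$ with $f$ scalar and rational, and $f(\infty)=(-1)^n$. Taking determinants gives $R(-\lambda)=f^2R(\lambda)$. The roots of $R$ are simple, so $f$ is constant. Therefore $R$ is even and $Z$ satisfies (4.3) at $x=0$. From now on we evaluate $Z$ at the origin.

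*Step 2: the sign condition.* Let $0<\kappa<|\alpha|/2$, with $i\kappa$ not a pole of $Z$. The Hermitian matrix $H=K(-i\kappa)$ is definite. By (2.1) and (4.3),
$$HZ(i\kappa)=-(-1)^nZ(i\kappa)^\dagger H.$$
So the eigenvalues $\pm y$ of $Z(i\kappa)$ are imaginary for even $n$ and real for odd $n$. Since $R=-y^2$, we get $(-1)^nR(i\kappa)\ge0$. By continuity, (1.3) holds.

*Step 3: removing the poles.* The matrix $Z$ has no real poles, because the squared norm of each of its rows is $R$ on the real axis. Let $\nu$ be a pole in the upper half-plane, of order $m$ and with leading coefficient $Z_*$. Since $Z^2=-R$, we have $Z_*^2=0$. Let $v$ span the range of $Z_*$.

In an orthonormal basis beginning with $v/|v|$, the entry $Z_{12}$ has a pole of order $m$, and $Z_{11}$ has order at most $m-1$. Hence $Z_{21}=-(R+Z_{11}^2)/Z_{12}$ has order at most $m-2$. Conjugation by $E_{\nu,v}=\operatorname{diag}(\lambda-\nu,\lambda-\bar\nu)$ therefore lowers the order at $\nu$. By (2.1), it also lowers the order at $\bar\nu$. There are two cases.

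- If $\operatorname{Re}\nu\ne0$, conjugate by $D_{\nu,v}$. This matrix is $E_{\nu,v}$ multiplied on the left by a factor invertible at $\nu$, so it lowers the order at $\nu$. It preserves (4.3), so it also lowers the orders at $-\nu$ and $\pm\bar\nu$.
- If $\nu=i\kappa$, compare the coefficients of $(\lambda+i\kappa)^{-m}$ in (4.3). This gives $Z_*^\dagger H=\pm HZ_*$, with $H=K(-i\kappa)$. Hence $Z_*^\dagger HZ_*=0$, that is, $v^\dagger Hv=0$. By Lemma 4.2(b), $E_{i\kappa,v}$ is $\alpha$-symmetric. Conjugation by it gives (4.3) with $-\alpha$ in place of $\alpha$.

Neither step creates a new pole. After finitely many steps we have an $\alpha$-symmetric $F$ such that $L'=FZF^{-1}$ lies in $\mathcal T_R$ and is $\beta$-symmetric, where $\beta=(-1)^{\deg F}\alpha$.

Apply to $q$ the DT with initial value $F$. The transformed $Z$ is rational, and it is conjugate to $L'$ by an entire matrix. So it is polynomial for all $(x,t)$, and the transformed solution is $q_{L'}$. The $\beta$-symmetric matrix $\operatorname{adj}F$ takes $q_{L'}$ back to $q$. ∎

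This proves the first assertion of Theorem 3.3(b). For $n=0$, it shows that (4.2) gives all half-line multi-solitons on the zero background.

## 5 Half-line solitons on an admissible background

We first need one symmetric phase. Finite-gap solutions of this kind go back to [13, 14].

**Lemma 5.1.** *If $R$ is $\alpha$-admissible, $\mathcal T_R$ contains an $\alpha$-symmetric element.*

*Proof.* Write $R(\lambda)=r(\lambda^2)$. Since $R(0)>0$, condition (1.3) forces $n$ to be even unless $\alpha=0$.

Let $\alpha$ be finite. Then $r\ge0$ on $[-\alpha^2/4,\infty)$, so $r(z^2-\alpha^2/4)$ is even and nonnegative for real $z$. Write it as $ff^*$, with $f$ monic and with its roots in the closed upper half-plane. These roots are symmetric under $z\mapsto-\bar z$, so $f^*(z)=(-1)^nf(-z)$.

Separating the even and odd powers of $z$ in $f$ gives real polynomials $A,B$, with $A$ monic, such that
$$\begin{aligned}r(\mu)&=A(\mu)^2+(\alpha^2+4\mu)B(\mu)^2,&&\deg B<\deg A=n/2&&(n\text{ even}),\\r(\mu)&=\mu A(\mu)^2+B(\mu)^2,&&\deg B\le\deg A=(n-1)/2&&(n\text{ odd}).\end{aligned}$$
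If $\alpha=\infty$, then $r\ge0$ on $\mathbb R$. So $r=A^2+B^2$ with $A$ monic and $\deg B<\deg A=n/2$.

Take $L'=\langle-iA(\lambda^2),k(\lambda)B(\lambda^2)\rangle$ for even $n$, and $L'=\langle-i\lambda A(\lambda^2),B(\lambda^2)\rangle$ for odd $n$. Then $\det L'=R$ and (4.3) holds. ∎

A prescribed background is in general not symmetric. We split the phase difference into two parts. One part preserves the symmetry, and the other is supplied by solitons.

*Proof of Theorem 3.3(a).* For $n=0$ take $q=0$. Let $n\ge1$ and $q_\infty=q_{L_\infty}$, and take $L'$ from Lemma 5.1. Let $O=\{\operatorname{Re}\lambda>0,\ \operatorname{Im}\lambda>b\}$, with $b$ so large that $\gamma(P_+(\lambda))>0$ on $O$.

*Step 1: the seed.* The group $G$ is a torus acting transitively, so $L_\infty=(2g)\cdot L'$ for some $g\in G$. By Lemma 3.1(c), $g=\sum_{j=1}^Ns(P_+(\lambda_j))$ with distinct $\lambda_j\in O$. Put
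$$L''=\Big(\sum_j\big[s(P_+(\lambda_j))+s(P_+(-\lambda_j))\big]\Big)\cdot L'.\tag{5.1}$$
For a symmetric $L$, (4.3) shows that $K(-\lambda)$ maps $\ell(P_+(\lambda),L)$ to $\ell(P_+(-\lambda),L)$. So each bracket in (5.1) acts as conjugation by a matrix $D_{\lambda_j,v}$, which preserves (4.3). Hence $L''$ is symmetric, and $q_{L''}$ satisfies (1.2).

*Step 2: the solitons.* Choose vectors $v_j$ that are not eigenvectors of $L''(\lambda_j)$. By (4.3), $K(-\lambda_j)v_j$ is not an eigenvector of $L''(-\lambda_j)$. Let $q$ be the $2N$-fold transform of $q_{L''}$ whose kernels at the origin are $v_j$ at $\lambda_j$ and $K(-\lambda_j)v_j$ at $-\lambda_j$.

By (4.1), dressing with one pair keeps the remaining kernels paired. So Lemma 4.2(a) and Proposition 4.1 show that $q$ satisfies (1.2). By Lemma 3.1(a), $q$ is a Darboux transform of $q_\infty$.

*Step 3: the asymptotics.* Let $P_1,\dots,P_{2N}$ be the points $P_+(\lambda_j)$ and $P_-(-\lambda_j)$. By Lemma 3.2(b), $\gamma_i=\gamma(P_i)>0$ for every $i$. Put $x_i(t)=-\omega(P_i)t/\gamma_i$.

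The $i$-th kernel line is spanned by a combination of the Bloch solutions at $P_i$ and $\iota P_i$, with both coefficients nonzero. By Lemma 3.2(a), it lies within $Ce^{-2\gamma_i|x-x_i(t)|}$ of

- the Bloch line at $P_i$, if $x\ge x_i(t)$;
- the Bloch line at $\iota P_i$, if $x\le x_i(t)$.

The difference $q-q_{L''}$ is a smooth function of the kernel lines. So is its $x$-derivative, with coefficients depending on the bounded function $q_{L''}$. Replacing every kernel line by the nearby Bloch line gives a finite-gap solution.

The points $x_i(t)$ cut the half-line into at most $2N+1$ intervals $I$. On each of them,
$$|q-q_{L_I}|+|\partial_x(q-q_{L_I})|\le C\sum_ie^{-2\gamma_i|x-x_i(t)|},\qquad L_I=\Big(\sum_i\pm s(P_i)\Big)\cdot L''.$$
Thus $\delta(t)$ is bounded.

On the last interval all the signs are $+$. Since $s(P_-(-\lambda_j))=-s(P_+(-\lambda_j))$, formula (5.1) gives $L_I=(2g)\cdot L'=L_\infty$. ∎

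The number $N$ of solitons can be chosen to depend only on $R$.

## 6 Non-admissible backgrounds

It remains to prove (3.2). We compare the time evolution at the boundary with the time evolution far from it. Here $n\ge1$, and $C$ denotes constants independent of $t$ and $X$. Note that $1\le\delta(t)$ and $\delta(0)<\infty$.

Let $S(X,t)$ propagate the $x$-part of the Lax system from $0$ to $X$ at time $t$. Let $\Phi_X(t)$ propagate the $t$-part from $0$ to $t$ at $x=X$, so that $\Phi_0=\Phi$. Compatibility gives
$$\Phi_X(t)S(X,0)=S(X,t)\Phi(t).\tag{6.1}$$
Let $\Phi_X^\infty$ be the corresponding propagator of $q_\infty$. For fixed $t$ and $\lambda$, it is bounded in $X$, and $\Phi_X-\Phi_X^\infty\to0$ as $X\to\infty$.

Fix $P=(\lambda,y)$ with $y\ne0$. The two eigenlines at $\lambda$ are transverse, uniformly on $\mathcal T_R$. By Lemma 3.2(a), the $x$-propagator of any $q_L$ from $x'$ to $x$ has norm at most $Ce^{|\gamma(P)||x-x'|}$.

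Apply Gronwall's inequality on each interval of a partition, and multiply the resulting bounds. Since $\det S=1$, this gives
$$\|S(X,t)^{\pm1}\|\le\exp\big(|\gamma(P)|X+C\delta(t)\big).\tag{6.2}$$

### 6.1 Even $R$ with a forbidden band

Suppose $R$ is even and $(-1)^nR(i\kappa)<0$ on a subinterval of $(0,|\alpha|/2)$. On an arc of $\Gamma$ above these points $i\kappa$, we have $\bar P=\tau P$. By Lemma 3.2(b), $\gamma=0$ on the arc.

By the same lemma, $\omega$ is invariant under the reflection $P\mapsto\tau\bar P$ in the arc. So its normal derivative vanishes there. If $\omega$ itself vanished on the arc, it would vanish on all of $\Gamma$, contradicting Lemma 3.2(c). Fix a point $P$ of the arc, above $\lambda=i\kappa$, with $\omega(P)\ne0$.

At this $\lambda$, (2.1) and (2.2) give
$$V^\dagger H+HV=0\quad\text{at }x=0,\qquad H=K(-i\kappa).$$
The matrix $H$ is definite, so $\|\Phi(t)\|\le C$ for all $t$. By (6.1) and (6.2), $\|\Phi_X(t)\|\le e^{C\delta(t)}$.

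On the other hand, one of the two Bloch solutions gives $\|\Phi_X^\infty(t)\|\ge C^{-1}e^{|\omega(P)||t|}$. Letting $X\to\infty$ proves (3.2). This case uses only the $L^1$ part of the defect.

### 6.2 Non-even $R$ with a mass flux

Suppose $R$ is not even and $J\ne0$. Equation (1.1) gives $\partial_t|q|^2=-2\partial_x\operatorname{Im}(\bar qq_x)$, and the flux vanishes at $x=0$ by (1.2). By Lemma 3.2(d), as $X\to\infty$,
$$\int_0^X|q(x,t)|^2dx-\int_0^X|q(x,0)|^2dx=-2Jt+O(1)+o(1),$$
where the $O(1)$ term is uniform in $t$.

Applying Lemma 3.2(d) on each interval of a partition gives
$$\Big|\int_0^X|q(x,t)|^2dx-m_RX\Big|\le C\delta(t).$$
These two estimates imply (3.2).

### 6.3 Non-even $R$ without a mass flux

Suppose $R$ is not even and $J=0$.

*Step 1: $\Omega$ is not even.* The differential $\partial\omega$ is holomorphic on $\Gamma$, odd under $\iota$, and of polynomial growth. So it equals $p(\lambda)\,d\lambda/y$ for a nonzero polynomial $p$. Hence $\Omega'^2=4p^2/R$.

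The points where $p^2/R$ has odd order are exactly the roots of $R$. If $\Omega$ were even, this set would be symmetric under $\lambda\mapsto-\lambda$, and $R$ would be even.

It follows that
$$h(\lambda):=\operatorname{Im}\big(\Omega(\lambda)-\Omega(-\lambda)\big)=2\omega_j\operatorname{Im}\lambda^{-j}+O(|\lambda|^{-j-2})$$
for some odd $j\ge3$ with $\omega_j\ne0$. Far out on the rays $\arg\lambda=\pi/(2j)$ and $\arg\lambda=3\pi/(2j)$, the function $h$ has opposite signs.

For each sign of $t$, fix a point $\lambda$ on one of these rays with $h(\lambda)t>0$. Take it so large that $\gamma(P_+(\lambda))>0>\gamma(P_+(-\lambda))$ and
$$\operatorname{Im}\lambda>2\sup_x|q(x,0)|,\qquad|k(-\lambda)|<4|k(\lambda)|.$$

*Step 2: a nonzero conserved determinant.* Let $f^\infty$ be a Bloch solution of $q_\infty$ at $P_-(\lambda)$, and put $\gamma_0=\gamma(P_+(\lambda))$. At $t=0$, the difference $q-q_\infty$ is integrable. The Volterra equation from $x=\infty$ therefore gives a solution $f$ of the Lax system of $q$ at $\lambda$ with
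$$f(x,0)=f^\infty(x,0)+o(e^{-\gamma_0x}).$$
In the same way, construct a decaying solution $g$ at $-\lambda$ from the point $P_+(-\lambda)$.

At $t=0$,
$$\partial_x\big(4|f_1|^2-|f_2|^2\big)=2\operatorname{Im}\lambda\,\big(4|f_1|^2+|f_2|^2\big)+10\operatorname{Re}(q\bar f_1f_2)>0.$$
Since $f$ decays, $2|f_1|<|f_2|$ at the origin. Similarly, $2|g_2|<|g_1|$ there. Consequently
$$a=\det\big[f(0,t),\,K(\lambda)g(0,t)\big]=k(-\lambda)f_1g_2-k(\lambda)f_2g_1$$
is nonzero at $t=0$. By (2.3), $a$ does not depend on $t$.

*Step 3: the estimate.* By (6.1) and (6.2),
$$|f(0,t)|\le e^{\gamma_0X+C\delta(t)}\,|\Phi_X(t)f(X,0)|.$$
Let $X\to\infty$ and use Lemma 3.2(a). Treating $g$ in the same way, we obtain
$$|f(0,t)|\le e^{C\delta(t)-t\operatorname{Im}\Omega(\lambda)},\qquad|g(0,t)|\le e^{C\delta(t)+t\operatorname{Im}\Omega(-\lambda)}.$$
Thus $0<|a|\le e^{C\delta(t)-h(\lambda)t}$, which gives (3.2). This completes the proof of Theorem 3.3. ∎

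## 7 Constant and elliptic backgrounds

For the simplest backgrounds, criterion (1.3) gives the following table. Here $\rho>0$, $0<\eta_1<\eta_2$ and $\zeta^2\notin\mathbb R$.

| Background | $R(\lambda)$ | Half-line solitons exist for |
|---|---|---|
| zero | $1$ | every $\alpha$, including $\infty$ |
| constant, $\rho e^{2i\rho^2t}$ | $\lambda^2+\rho^2$ | $\alpha=0$ only |
| plane wave with wave number $p\ne0$ | $(\lambda+p/2)^2+\rho^2$ | no $\alpha$ |
| standing dnoidal wave | $(\lambda^2+\eta_1^2)(\lambda^2+\eta_2^2)$ | $\lvert\alpha\rvert\le2\eta_1$ |
| standing cnoidal wave | $(\lambda^2-\zeta^2)(\lambda^2-\bar\zeta^2)$ | every $\alpha$, including $\infty$ |

More generally, a background of even genus $n-1$ is never admissible for $\alpha\ne0$.

On the constant background, Proposition 4.3 and Section 6.1 give the following statement.

**Corollary 7.1.** *Let $\alpha\ne0$, with $\alpha=\infty$ allowed. No Darboux transform of $\rho e^{2i\rho^2t}$ satisfies (1.2). This excludes all Kuznetsov–Ma, Akhmediev and Peregrine solutions and their nonlinear superpositions. Every solution of (1.1), (1.2) with this background satisfies*
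$$\|q(\cdot,t)-\rho e^{2i\rho^2t}\|_{L^1(0,\infty)}\ge c|t|-C.$$

The dnoidal wave is $q=u(x)e^{2i(\eta_1^2+\eta_2^2)t}$, where
$$u_x^2=\big((\eta_1+\eta_2)^2-u^2\big)\big(u^2-(\eta_2-\eta_1)^2\big).$$
The ratio $u_x/u$ takes exactly the values in $[-2\eta_1,2\eta_1]$. Theorem 3.3 shows that no amount of dressing enlarges this range of $\alpha$.

Within the range, translate $u$ so that $u_x(0)=-\alpha u(0)$, and dress with $\langle\lambda+i\alpha/2,\,b\rangle$ for any $b\in\mathbb C\setminus\{0\}$. By Proposition 4.1, the result satisfies (1.2). Its eigenvalue is $i\sqrt{\alpha^2/4+|b|^2}$.

## 8 Conclusions

The boundary of the focusing NLS equation can be dressed on a finite-gap background exactly when (1.3) holds. The spectrum must be symmetric, and its imaginary bands must obey the bound $|\kappa|\ge|\alpha|/2$ that is known for boundary-bound solitons [4, 8]. Under this condition every phase of the background occurs, and the matrices (4.2) give all solutions in the Darboux class. When the condition fails, no solution consists of a bounded number of localized structures on the background.

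We have not addressed well-posedness; estimate (3.2) holds for as long as a solution exists in the stated class. We have also not determined the sharp constant in (3.2), or the least number of solitons needed to reach a given phase.

## References

1. Sklyanin EK, Boundary conditions for integrable equations. *Funct. Anal. Appl.* 21, 164–166 (1987).
2. Bikbaev RF, Tarasov VO, Initial boundary value problem for the nonlinear Schrödinger equation. *J. Phys. A* 24, 2507–2516 (1991).
3. Biondini G, Hwang G, Solitons, boundary value problems and a nonlinear method of images. arXiv:0904.2410.
4. Biondini G, Bui A, On the nonlinear Schrödinger equation on the half line with homogeneous Robin boundary conditions. *Stud. Appl. Math.* 129, 249–271 (2012).
5. Deift P, Park J, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data. *Int. Math. Res. Not.* 2011, 5505–5624.
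6. Fokas AS, Its AR, Sung LY, The nonlinear Schrödinger equation on the half-line. *Nonlinearity* 18, 1771–1822 (2005).
7. Lee JM, Lenells J, The Robin problem for the nonlinear Schrödinger equation on the half-line. arXiv:2111.02629.
8. Zhang C, Dressing the boundary: on soliton solutions of the nonlinear Schrödinger equation on the half-line. arXiv:1809.00432.
9. Zhang C, Zhang D-J, Vector NLS solitons interacting with a boundary. arXiv:1903.01791.
10. Gruner KT, Dressing a new integrable boundary of the nonlinear Schrödinger equation. arXiv:2008.03272.
11. Caudrelier V, Crampé N, Ragoucy E, Zhang C, Nonlinear Schrödinger equation on the half-line without a conserved number of solitons. arXiv:2206.13978.
12. Xia B, Integrable boundary conditions for the nonlinear Schrödinger hierarchy. arXiv:2502.21052.
13. Bikbaev RF, Its AR, Algebrogeometric solutions of a boundary-value problem for the nonlinear Schrödinger equation. *Math. Notes* 45, 349–354 (1989).
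14. Xia B, Zhou R, Integrable nonlocal finite-dimensional Hamiltonian systems related to the Ablowitz-Kaup-Newell-Segur system. arXiv:2401.11259.
15. Kilian M, Smith G, On the elliptic sinh-Gordon equation with Durham boundary conditions. arXiv:2003.11501.
16. Kamvissis S, Shepelsky D, Zielinski L, Robin boundary condition and shock problem for the focusing nonlinear Schrödinger equation. *J. Nonlinear Math. Phys.* 22, 448–473 (2015).
17. Matveev VB, Salle MA, *Darboux Transformations and Solitons*. Springer (1991).
18. Babelon O, Bernard D, Talon M, *Introduction to Classical Integrable Systems*. Cambridge University Press (2003).
19. Previato E, Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schrödinger equation. *Duke Math. J.* 52, 329–377 (1985).
20. Belokolos ED, Bobenko AI, Enol'skii VZ, Its AR, Matveev VB, *Algebro-Geometric Approach to Nonlinear Integrable Equations*. Springer (1994).

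## Appendix A: Proofs of Lemmas 3.1 and 3.2

### A.1 Phase shifts

*Part (b).* For $L\in\mathcal T_R$,
$$\frac{L(\lambda)-L(\nu)}{\lambda-\nu}=\sum_{j=0}^{n-1}p_j(\nu)M_j(\lambda),\tag{A.1}$$
where $p_j$ is a real monic polynomial of degree $n-1-j$ that depends only on $R$. Indeed, the left side is $\sum_i\nu^i(\lambda^{-i-1}\sqrt R\,Y)_+$, where the subscript denotes the polynomial part.

Move $P=(\nu,y)$ along a path that starts above a real point, enters one half-plane and avoids the branch points. At the start, $E$ is scalar and $T_P$ is the identity. Along the path, $\tilde L=T_PL$ obeys
$$\dot{\tilde L}=[\dot EE^{-1},\tilde L].$$
The matrix $\dot EE^{-1}$ vanishes at infinity and has simple poles at $\nu$ and $\bar\nu$.

Let $v(\lambda)$ be a local holomorphic eigenvector of $L$ near $P$. Differentiating $E(\nu)v(\nu)=0$ along the path shows that the residue at $\nu$ is
$$-\dot\nu\,\frac{wv^\dagger}{|v|^2},\qquad w=\partial_\lambda(Ev)|_{\lambda=\nu}=v+E(\nu)\,\partial_\lambda v.$$
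From $\tilde LE=EL$ we get $\tilde L(\nu)w=yw$. The same identity shows that $v^\perp$, the range of $E(\nu)$, is the eigenline of $\tilde L(\nu)$ for $-y$. Also $v^\dagger w=|v|^2$.

Hence $wv^\dagger/|v|^2$ is the spectral projector $\frac12(I+\tilde L(\nu)/y)$. The residue at $\bar\nu$ follows from (2.1). Using (A.1), we obtain
$$\dot{\tilde L}=\sum_{j<n}\operatorname{Re}\Big(\frac{p_j(\nu)\dot\nu}{y}\Big)\partial_j\tilde L.$$
So $T_P$ is the action of the vector with components
$$s_j(P)=\operatorname{Re}\int^P\frac{p_j\,d\lambda}{y},\qquad0\le j<n.\tag{A.2}$$
By continuity this also holds at the branch points. Applying $\iota$ to the path reverses the sign.

*Part (a).* Let $L,L'\in\mathcal T_R$. The matrix $D=\frac12(R-L'L)$ is monic and satisfies $L'D=DL$. Cancel its real scalar factors.

If $D$ is then not constant, its determinant has a non-real root $\nu$ with $D(\nu)\ne0$. The kernel of $D(\nu)$ is invariant under $L(\nu)$, so it is a line $\ell(P,L)$. By Lemma 2.1(a), $D=D'E$ with $L'D'=D'\,T_PL$.

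By induction, $L'$ is obtained from $L$ by a composition of maps $T_P$. So $q_{L'}$ is a Darboux transform of $q_L$, and the first $n$ flows act transitively.

All points therefore have the same stabilizer $\Lambda\subset\mathbb R^d$. By the open mapping theorem for transitive actions, $G=\mathbb R^d/\Lambda$ is homeomorphic to the compact set $\mathcal T_R$. So $G$ is a torus, and $\mathbb R^n$ maps onto it.

*Part (c).* By (A.2), the map $(\lambda_1,\dots,\lambda_n)\mapsto\sum s(P_+(\lambda_i))\in\mathbb R^n$ is a submersion at every tuple of distinct points. Indeed, a covector annihilating its derivative gives a polynomial of degree less than $n$ with $n$ roots.

Take disjoint discs $O_1,O_2\subset O$. The sums over $n$ distinct points of $O_i$ cover a nonempty open set $B_i\subset G$. For large $m$, the $m$-fold sum of $B_2$ is all of $G$. Hence the sums over $mn$ distinct points of $O_2$ are dense in $G$. Adding $B_1$ to this dense set gives $G$, so $N=(m+1)n$ works. ∎

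### A.2 Bloch exponents

Call a continuous function $c$ on $\mathbb R^d\times\mathcal T_R$ a *cocycle* if
$$c(s+s',L)=c(s,L)+c(s',s\cdot L).$$
Every cocycle is a linear function of $s$ plus a bounded function. To see this, let $s\in\Lambda$. Exchanging $s$ and $s'$ shows that $c(s,L)$ is independent of $L$. So $c$ restricts to a continuous homomorphism on $\Lambda$.

Since $\Lambda$ is closed and cocompact, this homomorphism extends uniquely to a linear function on $\mathbb R^d$. The difference from $c$ is $\Lambda$-periodic and continuous, hence bounded. The value of the linear function at a given vector is a fixed real linear combination of finitely many values $c(s,L)$ with $s\in\Lambda$.

*Part (a).* Let $\Psi(s,\lambda)$ solve $\partial_j\Psi=M_j(s\cdot L)\Psi$ with $\Psi(0)=I$. It is entire in $\lambda$, has determinant $1$, and carries $\ell(P,L)$ to $\ell(P,s\cdot L)$. So for a unit vector $v\in\ell(P,L)$, the function $\log|\Psi v|$ is a cocycle. Define $\gamma(P)$ and $\omega(P)$ as the values of its linear part at $e_1$ and $2e_2$. This gives the bounds in (a).

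For $s\in\Lambda$, the matrix $\Psi$ acts on $\ell(P,L)$ by a scalar $\mu_s(P)$. This scalar is holomorphic on $\Gamma$, and $\mu_s(P)\mu_s(\iota P)=1$. Thus $\gamma$ and $\omega$ are harmonic and odd under $\iota$.

*Part (b).* If $\psi$ is a Bloch solution at $P$, then $\sigma_2\bar\psi$ is one at $\bar P$.

Let $R$ be even. Then $L^\circ(\lambda)=(-1)^n\sigma_3L(-\lambda)\sigma_3$ lies in $\mathcal T_R$, and $q_{L^\circ}(x,t)=q_L(-x,t)$. The function $\sigma_3\psi(-x,t)$ is a Bloch solution of $q_{L^\circ}$ at $\tau P$. The remaining symmetries follow from (a).

*Parts (c) and (d).* At $P_+(\lambda)$, the ratio $w=\psi_2/\psi_1$ is holomorphic and vanishes at $\lambda=\infty$, uniformly on $\mathcal T_R$. The Riccati equation $w_x=-\bar q+2i\lambda w-qw^2$ gives
$$w=\frac{\bar q}{2i\lambda}-\frac{\bar q_x}{4\lambda^2}+\cdots.$$
Therefore
$$\partial_x\log\psi_1=-i\lambda-\frac{i|q|^2}{2\lambda}+O(\lambda^{-2}),\qquad\partial_t\log\psi_1=-2i\lambda^2+\frac{i\operatorname{Im}(\bar qq_x)}{\lambda}+O(\lambda^{-2}).$$

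The increment of $\log\psi_1$ is a complex cocycle, holomorphic for large $\lambda$. Its coefficient of $\lambda^{-1}$ is also a cocycle, which gives (d).

Let $\Omega$ be $i$ times the time average of $\partial_t\log\psi_1$. Since $|\psi_1|$ is comparable to $|\psi|$, the expansions in (c) follow. For real $\lambda$ we have $\bar P=\iota P$, so $\omega=0$ there by (b). Hence the coefficients of $\Omega$ are real. ∎
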